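\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{$^{153}$Eu$^{3+}$:Y$_2$SiO$_5$}

\begin{document}

\title[Spin wave storage at the minimum control energy]{Atomic frequency comb memory with spin wave storage at the minimum control energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin wave storage in europium doped crystals is held back by the weak control transition. We determine the highest efficiency that a given control energy allows. Consider a passive memory with one input port, one output port, a uniform control field, a narrow spin line and an optical decay rate $\gamma$. We prove that $N$ modes cannot all be stored and retrieved with an efficiency above $[c/(1+c)]^2$, where $c=\int\Omega^2dt/(8\gamma N)$ and $\Omega$ is the Rabi frequency of each control pulse. An explicit atomic frequency comb, driven by a multi-soliton control pulse, approaches this limit for every $N$. It outperforms the ideal impedance matched comb, whatever pulses the latter uses, and the saving in energy grows without bound as the efficiency tends to one. A variant keeps this advantage at high efficiency when the spin line is inhomogeneously broadened. All results are analytical.
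\end{abstract}

\maketitle

\section{Introduction}

Quantum repeaters need memories that are efficient, hold many modes and can be read on demand \cite{Sangouard}. The atomic frequency comb (AFC) \cite{Afzelius09} is a leading candidate. A comb of absorbing teeth with spacing $\Delta$ re-emits an input pulse after a time $T=1/\Delta$. For on demand readout, one control pulse moves the excitation from the excited state $|e\rangle$ to a spin state $|s\rangle$, and a second brings it back \cite{Afzelius10}.

Timoney \etal \cite{Timoney} demonstrated this scheme in \eu. Their efficiency, extrapolated to zero spin storage time, was 0.04\%. They identified two consequences of the small oscillator strength. The optical depth was low, and the control Rabi frequency of about $2\pi\times300$ kHz gave a transfer of only 40\% per pulse.

The first problem has largely been overcome. The best tooth shape is known \cite{Bonarota,Zang}, and impedance matched cavities \cite{AfzeliusSimon,Moiseev,Jobez} have raised AFC efficiencies to 90\% in both europium \cite{Sun} and praseodymium \cite{Liu}. The second problem is usually met with chirped pulses \cite{Minar,Tian,Chen} or with waveguides \cite{Waveguide}. A chirped pulse covering a bandwidth $\Gamma$ (in Hz) transfers a fraction $1-\exp(-E/4\Gamma)$, where
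\begin{equation}
E=\int\Omega(t)^2\,dt
\end{equation}
is proportional to the pulse energy and $\Omega$ is in angular units. Ortu \etal \cite{Ortu} combined this formula with optical decoherence, and found that the control seriously limits the multimode capacity of europium. Their analysis concerns one protocol. The general theory of $\Lambda$ memories gives the optimum for unlimited control energy \cite{Gorshkov2}, and an energy constraint can be included in numerical optimization for a given input mode \cite{Gorshkov4}. To our knowledge the minimum energy needed to store $N$ modes has not been determined.

Here we find this minimum. Let $\eta_N$ be the largest efficiency that a memory guarantees on an $N$ dimensional space of input modes. Let each of the two control pulses have energy at most $E$, and put
\begin{equation}
c=\frac{E}{8\gamma N},
\end{equation}
where $\gamma$ is the decay rate of the optical coherence. Our main result is that, over all combs, optical depths and pulse shapes in the model of section \ref{sec:model},
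\begin{equation}
\sup\eta_N=\left(\frac{c}{1+c}\right)^2 .
\label{eq:main}
\end{equation}
The upper bound is proved in section \ref{sec:bound}. Section \ref{sec:matched} shows that the impedance matched AFC cannot reach it, and section \ref{sec:storage} gives a comb and pulses which do. In section \ref{sec:spin} we include the spin linewidth measured in \cite{Timoney}.

Several ingredients come from earlier work. Cancelling the reflected field with a shaped control is the dynamical impedance matching of \cite{Fleischhauer}. The connection between perfect absorption and zeros of a transfer function is developed in \cite{Yamamoto}, and the duality between writing and reading in \cite{Gorshkov2}. Control pulses of area $2\pi$ that overlap the signal are used in the Autler--Townes memory \cite{Saglamyurek}. The multi-soliton pulses are those of Zakharov and Shabat \cite{ZS}. Our contribution is the limit (\ref{eq:main}) and the matching of comb and pulse which achieves it.

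\section{Description of the model}
\label{sec:model}

We use the linearized Maxwell--Bloch equations, valid for weak signals. The optical and spin coherences of the ions are collected in vectors $e(t)$ and $s(t)$ of a Hilbert space $\mathcal H$. During writing
\begin{equation}
\dot e=-(\gamma+H)e-\phi(t)s+g\,a(t),\qquad \dot s=\bar\phi(t)\,e,
\label{eq:eom}
\end{equation}
with $e=s=0$ at $t=-\infty$. Here $a$ is the input field, $g\neq0$ is the vector of couplings and $\gamma>0$. The control $\phi$ is any complex square integrable function, with $|\phi|=\Omega/2$ and hence $E=4\|\phi\|^2$. It may overlap the input.

The bounded, time independent operator $H$ contains the optical detunings and the interaction of the ions through the signal field. We require only passivity, $H+H^\dagger\geq gg^\dagger$. This covers a crystal of any optical depth with any absorption profile, which may vary along the crystal. It also covers a crystal in a broadband cavity. For a lossless resonant cavity and teeth at detunings $\delta_m$,
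\begin{equation}
H=\rmi\delta+\frac12 gg^T,\qquad \delta=\mathrm{diag}(\delta_m),\qquad g\ \mbox{real},
\label{eq:cavity}
\end{equation}
and the reflected field is $a-g^Te$. Equation (\ref{eq:eom}) assumes that all ions see the same control and have the same spin frequency while it is on.

Lorentzian teeth are included by adding their half width to $\gamma$. Indeed, the response of an ion is a bounded analytic function of its detuning in the lower half plane, so a Lorentzian average evaluates it at a complex detuning.

The write map is $Wa=s(+\infty)$. Integrating $d(|e|^2+|s|^2)/dt$ and using passivity gives
\begin{equation}
\|Wa\|^2+2\gamma\int|e|^2dt\leq\|a\|^2 .
\label{eq:balance}
\end{equation}
Any excitation left in $|e\rangle$ is lost. During storage we allow an arbitrary contraction $U$ of the spin wave.

Reading obeys (\ref{eq:eom}) with $a=0$, an initial spin wave $s_0$, a control $\phi_r$ and possibly different optics $H_r$. The output is $b=Rs_0=-g_r^\dagger e$, where $H_r+H_r^\dagger\geq g_rg_r^\dagger$. Thus $\eta_N$ is the square of the $N$th singular value of $RUW$.

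Reading is the transpose of a write process. Let $(e',s')$ solve (\ref{eq:eom}) with operator $H_r^T$, coupling $\bar g_r$, control $\bar\phi_r(-t)$ and input $a'$, and call its write map $W'$. The derivative of $e'(-t)^Te(t)-s'(-t)^Ts(t)$ is $a'(-t)b(t)$. Therefore
\begin{equation}
\int a'(-t)\,b(t)\,dt=(W'a')^Ts_0 .
\label{eq:transpose}
\end{equation}
In particular, $R$ and $W'$ have the same singular values.

It is convenient to eliminate $s$. On $L^2(\mathbb R)$ define
\begin{equation}
(Af)(t)=\dot f(t)+\phi(t)\int_{-\infty}^t\bar\phi(t')f(t')\,dt' .
\end{equation}
The derivative is skew-adjoint and the integral operator is bounded. Adding the adjoint completes the integration range, so
\begin{equation}
A+A^\dagger=\phi\phi^\dagger .
\label{eq:rankone}
\end{equation}
The right hand side has rank one and trace $E/4$. On $L^2(\mathbb R)\otimes\mathcal H$ the solution of (\ref{eq:eom}) is
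\begin{equation}
e=Xa\equiv(A+\gamma+H)^{-1}(a\otimes g),\qquad Wa=(\phi^\dagger\otimes1)Xa .
\label{eq:X}
\end{equation}
The inverse exists and has norm at most $1/\gamma$.

\section{Control energy and storage efficiency}
\label{sec:bound}

We first prove a sum rule. If $w_1\geq w_2\geq\ldots$ are the write efficiencies, that is the squared singular values of $W$, then
\begin{equation}
\sum_k\frac{w_k}{1-w_k}\leq\frac{E}{8\gamma}.
\label{eq:sumrule}
\end{equation}

Take orthonormal inputs $a_1,\ldots,a_n$ and form the matrices $L_{jk}=\langle Xa_j,Xa_k\rangle$ and $M_{jk}=\langle Wa_j,Wa_k\rangle$. The first measures the time spent in $|e\rangle$, and it is invertible because $X$ is injective. We claim that
\begin{equation}
\mathrm{tr}(L^{-1}M)\leq\|\phi\|^2 .
\label{eq:lemma}
\end{equation}

Suppose first that $L^2(\mathbb R)$ is replaced by a finite dimensional space, on which $A$ is a matrix obeying (\ref{eq:rankone}), and that the $a_k$ span this space. Since $A$ and $H$ act on different factors, $XA=(A\otimes1)X$. Hence
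\begin{equation}
M=X^\dagger[(A+A^\dagger)\otimes1]X=A^\dagger L+LA ,
\end{equation}
and $\mathrm{tr}(L^{-1}M)=\mathrm{tr}(A^\dagger+A)=\|\phi\|^2$, whatever the medium. Now $\mathrm{tr}(L^{-1}M)$ is the trace of the positive operator $\phi\phi^\dagger\otimes1$ over the span of the $Xa_k$. It can only decrease if fewer inputs are used. This proves (\ref{eq:lemma}) in finite dimension, for any linearly independent inputs.

To pass to $L^2(\mathbb R)$, let $P_m$ project on the first $m$ Hermite functions. The matrix $A_m=P_mAP_m$ obeys (\ref{eq:rankone}) with $P_m\phi$ in place of $\phi$. Finite combinations $f$ of Hermite functions form a core for $A$, and for them $A_mf\to Af$. The resolvent identity and the uniform bound $1/\gamma$ then give strong convergence of $(A_m+\gamma+H)^{-1}$ to $(A+\gamma+H)^{-1}$. The $n\times n$ matrices built from $A_m$ and the inputs $P_ma_k$ therefore converge to $L$ and $M$, and (\ref{eq:lemma}) follows.

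By (\ref{eq:balance}) we have $2\gamma L\leq1-M$, so $L^{-1}\geq2\gamma(1-M)^{-1}$. Thus $\mathrm{tr}[(1-M)^{-1}M]\leq\|\phi\|^2/2\gamma$ for every orthonormal set of inputs. It follows that $W$ is Hilbert--Schmidt, and choosing its singular vectors as inputs gives (\ref{eq:sumrule}).

The function $w/(1-w)$ is convex and increasing, and $E/8\gamma=Nc$. The arithmetic mean of $w_1,\ldots,w_N$ is thus at most $c/(1+c)$, and so is their geometric mean. By (\ref{eq:transpose}) the same holds for the read efficiencies $w_k'$. Horn's inequality \cite{Horn} states that the product of the $N$ largest singular values is submultiplicative. Consequently
\begin{equation}
\eta_N\leq\Big(\prod_{k=1}^Nw_kw_k'\Big)^{1/N}\leq\left(\frac{c}{1+c}\right)^2 .
\label{eq:upper}
\end{equation}
Equivalently, an efficiency $\eta$ costs at least $8\gamma\sqrt\eta/(1-\sqrt\eta)$ of control energy per mode. No increase in optical depth lowers this cost.

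\section{The impedance matched comb}
\label{sec:matched}

As a benchmark we take the usual AFC in its ideal form. This is an infinite comb of equal teeth in a lossless, impedance matched cavity, so that $g_m^2=4\Delta$ in (\ref{eq:cavity}). Apart from the decay $\gamma$ its echo is perfect. In terms of $e(x)=T^{-1/2}\sum_me_m\rme^{\rmi\delta_mx}$ with $0<x<T$, it is a delay line,
\begin{equation}
(\partial_t+\partial_x)e=-\gamma e-\phi s,\qquad\partial_ts=\bar\phi e,\qquad e(0,t)=a(t),
\end{equation}
with output $-e(T,t)$. The spin wave is unchanged during storage. We allow arbitrary control pulses, including ones that overlap the input and the echo.

Factoring $\rme^{-\gamma x}$ out of $e$ and $s$ removes the decay and multiplies the total efficiency by $\rme^{-2\gamma T}$. Without decay $e(x)=\rme^{-xA}a$, and (\ref{eq:rankone}) gives
\begin{equation}
1-W^\dagger W=\rme^{-TA^\dagger}\rme^{-TA}.
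\end{equation}
With $A_m$ in place of $A$, the right hand side has determinant $\exp(-T\|P_m\phi\|^2)$. Its eigenvalues are at most one, so by interlacing its compression to any subspace has at least this determinant. By the Trotter--Kato theorem \cite{Kato}, strong resolvent convergence implies $\rme^{-TA_m}\to\rme^{-TA}$ strongly. Hence $-\sum_k\ln(1-w_k)\leq ET/4$, which is a counterpart of the trace formula of \cite{ZS}. The steps leading to (\ref{eq:upper}) now give
\begin{equation}
\eta_N\leq\rme^{-2\gamma T}\left(1-\rme^{-2c\gamma T}\right)^2 .
\label{eq:matchedT}
\end{equation}

The bracket equals the chirped pulse efficiency $1-\exp(-E/4\Gamma)$ at $\Gamma=N\Delta$. The benchmark is therefore generous. It corresponds to one mode per tooth and no time set aside for the control, whereas \cite{Ortu} counts 2.5 teeth per mode and subtracts the control duration.

The right hand side of (\ref{eq:matchedT}) is largest when $\rme^{2c\gamma T}=1+2c$. For every tooth spacing, then,
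\begin{equation}
\eta_N\leq(1+2c)^{-1/c}\left(\frac{2c}{1+2c}\right)^2 .
\label{eq:matched}
\end{equation}
This is strictly below (\ref{eq:main}) for all $c>0$, because
\[
\ln\frac{2+2c}{1+2c}<\frac1{1+2c}<\frac{\ln(1+2c)}{2c}.
\]
For large $c$ the loss $1-\eta$ is asymptotically $(\ln c)/c$ in (\ref{eq:matched}) and $2/c$ in (\ref{eq:main}). The ratio of the required energies therefore diverges as $\frac12\ln[1/(1-\eta)]$. Table \ref{tab:energy} gives some values.

\begin{table}
\caption{\label{tab:energy}Control energy per mode, $c=E/(8\gamma N)$, needed for an efficiency $\eta$.}
\begin{indented}
\item[]\begin{tabular}{@{}llll}
\br
$\eta$ & Matched comb, equation (\ref{eq:matched}) & Optimum, equation (\ref{eq:main}) & Ratio\\
\mr
50\% & 4.8 & 2.4 & 2.0\\
90\% & 54 & 18.5 & 2.9\\
99\% & 838 & 198.5 & 4.2\\
99.9\% & $1.1\times10^4$ & $2.0\times10^3$ & 5.5\\
\br
\end{tabular}
\end{indented}
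\end{table}

\section{Spin wave storage with soliton control pulses}
\label{sec:storage}

We now show that for every $N$, $c$ and $\Delta=1/T$ there is a comb of $N$ teeth, and a pair of control pulses of energy $E=8\gamma Nc$, with
\begin{equation}
\eta_N\geq\left(\frac{\sinh c\gamma T}{\sinh(1+c)\gamma T}\right)^2
=\frac{\rme^{-2\gamma T}\left(1-\rme^{-2c\gamma T}\right)^2}{\left(1-\rme^{-2(1+c)\gamma T}\right)^2}.
\label{eq:lower}
\end{equation}
This exceeds the ceiling (\ref{eq:matchedT}) at every spacing. It tends to $[c/(1+c)]^2$ as $T\to0$, and so completes the proof of (\ref{eq:main}).

The idea is that an eigenfunction of $A$ with eigenvalue $\lambda$ probes the memory at the complex frequency $\lambda+\gamma$. If the reflection coefficient vanishes there, that input is absorbed completely. We set
\begin{equation}
K=c\gamma,\quad\kappa=K+\gamma,\quad\omega_j=2\pi j\Delta,\quad\lambda_j=K-\rmi\omega_j,\quad z_j=\lambda_j+\gamma
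\end{equation}
for $j=1,\ldots,N$. We build a comb with zeros $z_j$ and a pulse with eigenvalues $\lambda_j$.

\medskip\noindent\textit{The comb.} In the cavity (\ref{eq:cavity}), choose the positions and strengths of the teeth $m=1,\ldots,N$ by
\begin{equation}
\fl\sum_j\arctan\frac{\delta_m-\omega_j}{\kappa}=\pi\Big(m-\frac{N+1}2\Big),\qquad
\frac2{g_m^2}=\sum_j\frac{\kappa}{\kappa^2+(\delta_m-\omega_j)^2}.
\label{eq:comb}
\end{equation}
For $\kappa\ll\Delta$ this is a regular comb, with $\delta_m\approx\omega_m$ and $g_m^2\approx2\kappa$. Its absorption is then well below the impedance matched value.

The reflection coefficient is
\begin{equation}
\fl r(z)=1-g^T(z+H)^{-1}g=\frac{1-Y(z)}{1+Y(z)},\qquad Y(z)=\frac12\sum_m\frac{g_m^2}{z+\rmi\delta_m}.
\end{equation}
Let $B(z)=\prod_j(z-z_j)/(z+\bar z_j)$. The first condition in (\ref{eq:comb}) says that the points $-\rmi\delta_m$ are the $N$ solutions of $B=-1$. The second says that the residue of $(1-B)/(1+B)$ at each of them is $g_m^2/2$. This function vanishes at infinity, so it equals $Y$. Hence $r=B$.

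Put $\chi_j=(z_j+H)^{-1}g$. Since $r(z_j)=0$ we have $g^T\chi_j=1$. Moreover
\begin{equation}
\chi_j^\dagger\chi_k=\frac1{\bar z_j+z_k},\qquad
\chi_j^T\chi_k=\left\{\begin{array}{ll}r'(z_j),&j=k,\\0,&j\neq k.\end{array}\right.
\label{eq:chi}
\end{equation}
The first relation follows from $\chi_j^\dagger(\bar z_j+z_k+H^\dagger+H)\chi_k=2$ and $H+H^\dagger=gg^T$. The second follows from $H^T=H$ and the resolvent identity, which give $\chi_j^T\chi_k=[r(z_j)-r(z_k)]/(z_j-z_k)$.

\medskip\noindent\textit{The control pulse.} Choose any real times $t_j$. Let $v(t)$ be the row vector with entries $v_j=\rme^{\lambda_j(t-t_j)}$, and let $\one$ be the column of ones. Define
\begin{equation}
\fl G_{jk}=\frac1{\bar\lambda_j+\lambda_k},\qquad(Z^{-1})_{jk}=(1+\bar v_jv_k)G_{jk},\qquad
\phi=vZ\one,\qquad\psi=vZG .
\label{eq:soliton}
\end{equation}
The matrix $G$ is the Gram matrix of the functions $\rme^{-\lambda_j\tau}$ on $\tau>0$, so $G$ and $Z$ are positive definite. The control $\phi$ is an $N$-soliton, and the components $\psi_j$ of $\psi$ will be the input modes. For $N=1$ the control is the $2\pi$ pulse $\Omega=2K\sech K(t-t_1)$.

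We have $\dot Z=-Zv^\dagger vZ$, with $Z(-\infty)=G^{-1}$ and $Z(+\infty)=0$. With $\Lambda=\mathrm{diag}(\lambda_j)$ we also have
\begin{equation}
\Lambda^\dagger G+G\Lambda=\one\one^T,\qquad\Lambda^\dagger Z^{-1}+Z^{-1}\Lambda=\one\one^T+v^\dagger v .
\label{eq:lyap}
\end{equation}
Integrating $\dot Z$ gives
\begin{equation}
\fl\int\psi^\dagger\psi\,dt=G,\qquad\int_{-\infty}^t\bar\phi\,\psi\,dt'=\one^T-\one^TZG,\qquad
\|\phi\|^2=\one^TG^{-1}\one=2NK ,
\label{eq:integrals}
\end{equation}
where the last step uses $\mathrm{tr}(G^{-1}\one\one^T)=\mathrm{tr}(\Lambda^\dagger+\Lambda)$. The energy is thus $E=8\gamma Nc$, as required. Using the two identities (\ref{eq:lyap}),
\begin{equation}
\fl\dot\psi=v\Lambda ZG-vZv^\dagger vZG=-vZ\Lambda^\dagger G+\phi\,\one^TZG=\psi\Lambda-\phi\,(\one^T-\one^TZG).
\end{equation}
Together with (\ref{eq:integrals}), this says that $A\psi_j=\lambda_j\psi_j$ and $\langle\phi,\psi_j\rangle=1$.

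By (\ref{eq:X}), the input $a=\psi_j$ now produces $e=\psi_j(t)\chi_j$ and
\begin{equation}
W\psi_j=\chi_j .
\end{equation}
The reflected field $\psi_j(1-g^T\chi_j)$ is zero at all times. For every input in the span $\mathcal V$ of the $\psi_j$ there is neither a prompt reflection nor a two level echo.

\medskip\noindent\textit{The efficiency.} We read with the same optics and the control $\bar\phi(-t)$, so that $W'=W$ in (\ref{eq:transpose}). Let $\chi_j^0$ be the vectors given by the same comb construction with $z_j$ replaced by $\lambda_j$. By (\ref{eq:chi}) and (\ref{eq:integrals}), the map $W_0:\psi_j\mapsto\chi_j^0$ is unitary from $\mathcal V$ onto $\mathbb C^N$. Comparing $r'(z_j)$ for the two combs gives, for $a,a'\in\mathcal V$,
\begin{equation}
\fl(Wa')^TWa=(W_0a')^TW_0f(A)a,\qquad f(\lambda)=\prod_{k=1}^N\frac{\lambda+\bar\lambda_k}{\lambda+\bar\lambda_k+2\gamma},
\label{eq:f}
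\end{equation}
where $A$ is now restricted to $\mathcal V$. Maximizing over unit vectors $a'$ in (\ref{eq:transpose}) yields $\|b\|\geq\|f(A)a\|$. For $N=1$ we have $f(A)=K/\kappa$, so the limit (\ref{eq:main}) is attained exactly.

For general $N$ write $f(A)^{-1}=\rme^F$, with
\begin{equation}
F=\int_0^{2\gamma}\sum_{k=1}^N(A+\bar\lambda_k+\xi)^{-1}d\xi .
\end{equation}
By (\ref{eq:rankone}), each resolvent has a positive Hermitian part. Extending the sum to all integers $k$ can therefore only increase the Hermitian part of $F$. We evaluate the extended sum on each $\psi_j$, using the symmetric sum
\[
\sum_{k\in\mathbb Z}\frac1{z+2\pi\rmi k/T}=\frac T2\coth\frac{zT}2 .
\]
Since $\coth$ has period $\rmi\pi$, the result is $(T/2)\coth[(2K+\xi)T/2]$ for every $j$. The extended sum is thus a multiple of the identity, and
\begin{equation}
\frac{F+F^\dagger}2\leq\int_0^{2\gamma}\frac T2\coth\frac{(2K+\xi)T}2\,d\xi=\ln\frac{\sinh\kappa T}{\sinh KT}.
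\end{equation}
Hence $\|\rme^F\|\leq\sinh\kappa T/\sinh KT$, which proves (\ref{eq:lower}).

A moderate spacing gives most of the gain. With $c=21$ and $\Delta=2K$, equation (\ref{eq:lower}) guarantees $\eta_N>90\%$ for every $N$. The matched comb needs $c\approx54$ at its best spacing, which is 1.8 times smaller.

\medskip\noindent\textit{The peak Rabi frequency.} Neither the energy nor the bound (\ref{eq:lower}) depends on the times $t_j$. If $t_j=j\ell$ with $\ell\to\infty$, the solitons separate, and the peak Rabi frequency is at most $2K+o(1)$ for any $N$.

To see this, put $x_j=(1+|v_j|^2)^{-1/2}$ and $y_j=v_jx_j$. Then $\phi=yQ^{-1}x$ with $Q_{jk}=(x_jx_k+\bar y_jy_k)G_{jk}$. The matrix $Q$ is bounded below by the smallest eigenvalue of $G$, so $\phi$ is a continuous function of $(x,y)$ on a compact set. If $t_m$ is the centre nearest to $t$, then uniformly in $t$ we have $x_j\to0$ for $j<m$ and $y_j\to0$ for $j>m$. At these limit points block inversion gives
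\begin{equation}
|\phi|=\frac{|x_my_mh_+(0)h_-(0)|}{x_m^2\|h_+\|^2+|y_m|^2\|h_-\|^2}.
\end{equation}
Here $h_+$ ($h_-$) is the component of $\rme^{-\lambda_m\tau}$ in $L^2(0,\infty)$ orthogonal to all $\rme^{-\lambda_j\tau}$ with $j>m$ ($j<m$). Since $h_\pm'+\lambda_mh_\pm$ is orthogonal to $h_\pm$, we have $|h_\pm(0)|^2=2K\|h_\pm\|^2$. Thus $|\phi|\leq K$. More modes need more time and bandwidth, but no more power.

\medskip\noindent\textit{Storage without a cavity.} The same comb and pulses work in a single pass. Let $0<\zeta<1$ be the position in the crystal and let $D$ set the overall absorption, so that
\begin{equation}
\dot e=-(\gamma+\rmi\delta)e-\phi s+\frac{\sqrt D}2\,g\,a,\qquad\partial_\zeta a=-\frac{\sqrt D}2\,g^Te .
\end{equation}
Because $(z_j+\rmi\delta)\chi_j=g/2$, these equations are solved by $a=\rme^{-D\zeta/2}\psi_j$ and $e=\sqrt D\,\chi_ja$. All modes share one real spatial profile. Phase matched backward readout is the transposed process, so the bilinear form (\ref{eq:f}) is multiplied by $\int_0^1D\rme^{-D\zeta}d\zeta$. The bound (\ref{eq:lower}) therefore holds with an extra factor $(1-\rme^{-D})^2$. An isolated tooth has peak optical depth $(1+c)D$, so for europium the cavity is the natural choice.

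\section{Inhomogeneous spin linewidth and europium}
\label{sec:spin}

The spin linewidth of \eu\ is 69 kHz \cite{Timoney}, which cannot be neglected during pulses lasting microseconds. Let the spin detuning $\sigma$ be Gaussian with standard deviation $\sigma_0$, independent of the optical detuning. We assume an ideal spin echo during storage. For any $K>0$ put
\begin{equation}
\kappa=K+\gamma,\qquad\mu=0.93\exp(-3.54\,\sigma_0^2/K^2).
\end{equation}
We construct a comb, and control pulses of total duration $5N/K$, such that
\begin{equation}
\liminf_{\Delta\to\infty}\eta_N\geq\left(\frac K{K+\gamma}\right)^2,\qquad E\leq\frac{8NK}\mu,\qquad\Omega\leq\frac{2K}{\sqrt\mu}.
\label{eq:spin}
\end{equation}
The energy exceeds the narrow line optimum by a factor of at most $1/\mu$. This factor stays bounded as $\eta\to1$, so the logarithmic advantage over (\ref{eq:matched}) survives. The construction detunes the cavity, which moves the collective resonances into the gaps between the teeth. The mechanism is related to cavity protection \cite{Diniz}.

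\medskip\noindent\textit{One resonance.} Write $\langle\cdot\rangle$ for the average over $\sigma$. Consider a single collective optical amplitude coupled to all spin classes,
\begin{equation}
\dot e=-(\gamma+\kappa)e-\phi_0\langle s\rangle+\sqrt{2\kappa}\,a,\qquad\dot s=-\rmi\sigma s+\phi_0e .
\label{eq:single}
\end{equation}
For this system we use units with $K=1$. Let $t_0=5/2$ and $\epsilon=\sech^2t_0$. Put $u(t)=\sech^2t-\epsilon$ for $|t|<t_0$, and $u=0$ otherwise. Define
\begin{equation}
\fl I(t)=\int_0^\infty\rme^{-\sigma_0^2\tau^2/2}u(t-\tau)\,d\tau,\qquad
\psi_0(t)^2=2\int_t^\infty\rme^{-2(t'-t)}u(t')I(t')\,dt' .
\end{equation}
Take $\phi_0=u/\psi_0$ for $|t|<t_0$, and zero otherwise. Then $\dot\psi_0=\psi_0-\phi_0I$. Hence $e=\psi_0$ and $\langle s\rangle=I$ solve (\ref{eq:single}) for the input $a=\sqrt{2\kappa}\,\psi_0$.

The final value of $\rme^{\rmi\sigma t}s$ is $\hat u(\sigma)=\int u\,\rme^{\rmi\sigma t}dt$, which is real because $u$ is even. Integrating $\psi_0\dot\psi_0=\psi_0^2-uI$ gives
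\begin{equation}
\langle\hat u^2\rangle=2\int uI\,dt=2\|\psi_0\|^2=\frac K\kappa\|a\|^2 .
\label{eq:writespin}
\end{equation}

It remains to bound the control. Write $\theta=\tanh t$, $\theta_0=\tanh t_0$ and $J=1+\theta-\epsilon/(1+\theta)$. For $|t|<t_0$,
\begin{equation}
-\frac d{dt}\left(\rme^{-2t}u^2\cosh^2t\right)=2\rme^{-2t}uJ .
\end{equation}
If $I\geq\mu J$, integrating from $t$ to $t_0$ gives $\psi_0^2\geq\mu u^2\cosh^2t$. Restoring units, this is
\begin{equation}
\phi_0(t)^2\leq\mu^{-1}K^2\sech^2Kt .
\label{eq:envelope}
\end{equation}

We prove $I\geq\mu J$ in two steps. For $\sigma_0=0$ the function $I$ equals $I_0=\theta+\theta_0-\epsilon(t+t_0)$. With $\mu_0=1-2t_0/\sinh2t_0>0.93$ we have
\begin{equation}
\frac{I_0-\mu_0J}\epsilon=\frac{\mu_0}2\left(\rme^{-2t}-\rme^{-2t_0}\right)+\left(\frac{t_0\theta}{\theta_0}-t\right).
\end{equation}
For $0\leq t\leq t_0$ both terms are non-negative, the second by concavity of $\tanh$. For $t<0$ the first is at least $0.46\,\rme^{2|t|}\geq2|t|$, and the second is at least $-(t_0/\theta_0-1)|t|\geq-1.54|t|$. Hence $I_0\geq\mu_0J$.

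Next, $I/I_0$ is the mean of the decreasing function $\rme^{-\sigma_0^2\tau^2/2}$ over $\tau\geq0$, with weight $u(t-\tau)$. The function $u=\sech^2t\,(1-\epsilon\cosh^2t)$ is log-concave, so $u(t-\tau)/u(t_0-\tau)$ is non-increasing in $\tau$. The mean is therefore smallest at $t=t_0$. There the mean of $\tau^2$ is at most $t_0^2+\pi^2/12<7.08$, since the weight $u$ has a smaller variance than the weight $\sech^2t$. Jensen's inequality gives $I/I_0\geq\exp(-3.54\sigma_0^2)$. This proves $I\geq\mu J$ where $J>0$, and elsewhere it is trivial.

\medskip\noindent\textit{The comb.} In a broadband cavity detuned by $\beta$ half linewidths the equations are
\begin{equation}
\fl\dot e=-(\gamma+\rmi\delta)e-\frac{1+\rmi\beta}2gg^T\langle e\rangle-\phi s+ga,\qquad\dot s=-\rmi\sigma s+\bar\phi e .
\label{eq:detuned}
\end{equation}
Take the teeth $\delta_m$ to be the eigenvalues of $\mathrm{diag}(\omega_j)-\Delta\one\one^T$. Take the $g_m$ to be the components of $\sqrt{2\kappa}\,\one$ in a real orthonormal eigenbasis, and set $\beta=\Delta/\kappa$. In the original basis, labelled by $j$, we then have $\delta+\beta gg^T/2=\mathrm{diag}(\omega_j)$. The eigenvectors do not depend on $\Delta$. By strict interlacing, each $\delta_m-\omega_j$ is a fixed non-zero multiple of $\Delta$. With $t_j=5j/K$ we use the control and inputs
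\begin{equation}
\fl\phi(t)=\sum_j\phi_0(t-t_j)\rme^{-\rmi\omega_jt},\qquad a_j(t)=\sqrt{2\kappa}\,\psi_0(t-t_j)\rme^{-\rmi\omega_jt}.
\end{equation}
The terms of $\phi$ do not overlap, so (\ref{eq:envelope}) gives the bounds on $E$ and $\Omega$ in (\ref{eq:spin}).

Now pass to the variables $\rme^{\rmi\omega_jt}\langle e_j\rangle$, $\rme^{\rmi\delta t}(e-\langle e\rangle)$ and $\rme^{\rmi\sigma t}s$. Every coefficient of (\ref{eq:detuned}) becomes a finite sum of bounded terms independent of $\Delta$, multiplied by factors $\rme^{\rmi\nu\Delta t}$ with fixed $\nu$. The terms with $\nu=0$ give $N$ independent copies of (\ref{eq:single}) and leave $e-\langle e\rangle$ undriven.

The other terms do not contribute as $\Delta\to\infty$. Evaluated on the solution of this averaged system, their time integrals tend to zero uniformly on finite intervals, by the Riemann--Lebesgue lemma. Gronwall's inequality then gives convergence of the true solution. A finite interval suffices, since the control has compact support and, by (\ref{eq:balance}), the early tail of $a_j$ contributes uniformly little. The stored wave thus tends to $\rme^{\rmi\sigma t_j}\hat u(\sigma)$ in component $j$, and to zero in the others.

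The spin echo cancels the phase accumulated between the time origins of writing and reading, so it carries $\rme^{\rmi\sigma t}s$ over unchanged. In this variable each spin class sees the control $\phi\,\rme^{-\rmi\sigma t}$, and (\ref{eq:transpose}) holds with an average over $\sigma$. For $W'$ and $a_k'$ we take the same construction with $t_k$ replaced by $-t_k$. The factors $\rme^{\pm\rmi\sigma t_j}$ cancel, so the matrix $\langle(W'a_k')^TWa_j\rangle$ tends to $\langle\hat u^2\rangle$ times the identity. Both families of inputs become orthogonal as $\Delta\to\infty$. With (\ref{eq:writespin}) this proves (\ref{eq:spin}).

\medskip\noindent\textit{Europium.} A linewidth of 69 kHz corresponds to $\sigma_0=2\pi\times29.3$ kHz. Choosing $K=2\pi\times130$ kHz gives $\mu\approx0.777$. Each mode then takes 6.1 $\mu$s, and $\Omega$ stays below the $2\pi\times300$ kHz available in \cite{Timoney}. For the optical decay we take $\gamma=8\times10^3$ s$^{-1}$. This reproduces the AFC decay $\exp(-4T/250\,\mu\mathrm s)$ measured in the $^{151}$Eu isotope \cite{Ortu}.

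With these values (\ref{eq:spin}) gives a limiting efficiency above 98\% with $c<132$. At this energy the matched comb cannot exceed 95.2\%, even with no spin broadening. It would need about three times the energy to draw level. Both figures assume a lossless cavity and a uniform control beam.

\section{Conclusion, discussion and outlook}

We have determined how much control energy spin wave storage requires. In the model of section \ref{sec:model}, storing $N$ modes with efficiency $\eta$ needs $E\geq8\gamma N\sqrt\eta/(1-\sqrt\eta)$, and this bound is sharp. A comb whose reflection zeros match the eigenvalues of a soliton control pulse approaches it. The ideal impedance matched comb needs about three times this energy at 90\% efficiency, and more than four times at 99\%.

These are theoretical limits, and we report no experiment or simulation. Cavity loss, background absorption, the transverse beam profile and spin echo errors will lower the efficiency of a real device. The protocol also has its own costs. The input must lie in a prescribed space of modes and be synchronized with the control. The full gain needs widely spaced teeth, so the available bandwidth limits $N$. The variant of section \ref{sec:spin} is proved only in the limit of wide spacing, where it also needs strong intracavity absorption.

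The upper bound assumes a single spin frequency, a single control mode and optics that are static during each pulse. It does not cover switched field gradients or angular multiplexing. For a broadened spin line we have given an achievable efficiency, and the exact optimum remains open.

\end{document}
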